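# A Wecken theorem for families of maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fiberwise self-map of a bundle of closed $d$-manifolds over a base of dimension $m\le d-3$, we determine the least $k$ such that the map can be deformed to have at most $k$ fixed points in every fiber. The answer is a rank of the fiberwise Reidemeister trace, defined by filtering stable homotopy by the size of supports. Wecken's theorem is the case $m=0$, and the Klein–Williams converse to the fiberwise Lefschetz theorem is the case $k=0$. We show that the least $k$ lies between $N$ and $N+2m$, where $N$ is the Nielsen number of one fiber, and that both bounds are attained.

## 1. Introduction

The Reidemeister trace $R(f)$ of a self-map of a closed manifold is a formal sum of fixed point classes, each weighted by its index. The *Nielsen number* $N(f)$ is the number of nonzero terms in this sum. In dimensions at least three, Wecken [We] proved that
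$$\min_{g\simeq f}\#\operatorname{Fix}(g)=N(f). \tag{1}$$
In particular,
$$f\text{ is homotopic to a map without fixed points}\iff R(f)=0. \tag{2}$$

The Reidemeister trace also makes sense for a family of maps [CJ, Po]. Ponto and Shulman [PS1, PS2] proved its multiplicativity and additivity by methods designed to carry over to that setting. Statement (2) carries over as well: Klein and Williams [KW, Cor. 10.5] proved it for families whose fiber dimension exceeds the base dimension by at least three. See also [HQ, Co].

The stronger statement (1) has no evident analogue. The trace of a family is a parametrized stable homotopy class, so it has no terms to count. The Nielsen number of a single fiber is too small. For example, the identity of $\mathbb{CP}^n$ has Nielsen number $1$, but on some $\mathbb{CP}^n$-bundles every fiberwise deformation of the identity has at least $n+1$ fixed points in some fiber (Example 4.2).

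In this paper we prove (1) for families. Throughout, $B$ is a finite connected CW complex of dimension $m$. We let $E\to B$ be a bundle whose fiber is a closed connected smooth $d$-manifold $M$, with structure group $\operatorname{Diff}(M)$. For a continuous fiberwise map $f\colon E\to E$, set
$$\mu_B(f)=\min_{g}\ \sup_{b\in B}\ \#\operatorname{Fix}(g_b),$$
where $g$ ranges over the continuous maps fiberwise homotopic to $f$. In §3 we define the *rank* $\operatorname{rk}R_B(f)$ of the fiberwise Reidemeister trace. It is purely homotopy theoretic, and it equals $N(f)$ when $B$ is a point.

**Theorem 1.1.** *We always have $\mu_B(f)\ge \operatorname{rk}R_B(f)$. If $d\ge m+3$, then*
$$\mu_B(f)=\operatorname{rk}R_B(f).$$

The hypothesis cannot be weakened to $d\ge m+2$, since (1) fails on surfaces [Ji]. The next result says that each parameter costs at most two fixed points.

**Theorem 1.2.** *Let $N$ be the Nielsen number of $f$ on one fiber. If $d\ge m+3$, then*
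$$N\le \mu_B(f)\le N+2m.$$
*If in addition $M$ is simply connected, then $\mu_B(f)\le m+1$. For all $N,m\ge0$ and $d\ge 7$ there is a family with $\mu_B(f)=N+2m$.*

The rank can also be bounded below using ordinary cohomology. Let $\Lambda^f\to B$ be the fiberwise twisted loop space, and let $\tau\colon H^*(\Lambda^f;\mathbb Q)\to H^*(B;\mathbb Q)$ be the map induced by $R_B(f)$.

**Theorem 1.3.** *Let $u_0,\dots,u_k$ and $v_0,\dots,v_k$ be classes of even degree in $H^*(\Lambda^f;\mathbb Q)$. If $\det\big(\tau(u_iv_j)\big)\ne0$, then $\operatorname{rk}R_B(f)>k$.*

Earlier Nielsen theories for families address different counts. The one-parameter theory of Geoghegan and Nicas [GN] studies arcs and circles of fixed points. The fiberwise Nielsen number of Gonçalves and Koschorke [GKo] bounds the number of components of the fixed set in the total space. As far as we know, $\mu_B(f)$ had been determined in general only for $m=0$, apart from the question of whether it is zero. Gonçalves and Kelly [GKe] studied the space of maps with the least number of fixed points, proving it path connected for discs and for $S^1$, $S^3$ and $S^7$. We describe its components for all closed smooth manifolds of dimension at least four (Corollary 3.4).

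Our approach is to prove a converse to additivity. If the fixed points of a map lie in $k$ small balls, then its trace is a sum of $k$ local terms. We form the space of all ways to write the trace as such a sum, allowing terms to merge and to vanish. We then show that, in a range, this is the space of all deformations to a map with at most $k$ fixed points.

Several ingredients are borrowed. Our filtration is a version of the skeleton filtration of a $\Gamma$-space [Se], and it parallels the cardinality filtration of factorization homology [AF]. Approximation by boundedly many balls comes from manifold calculus [Ws], and we carry it out with the flag complexes of Galatius and Randal-Williams [GRW]. The stabilization argument in §7 is a relative form of the one in [KW]. Theorem 1.3 is modeled on Hermite's count of the roots of a polynomial by the rank of a trace form; for other identities among transfers see [RW].

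Part 1 states one comparison theorem and derives everything else from it. We introduce the filtration in §2, apply it to the Reidemeister trace in §3, and give lower bounds and examples in §4. Part 2 proves the comparison theorem. After recalling three tools in §5, we resolve the space of maps by systems of balls in §6, treat one system at a time in §7, and assemble the pieces in §8.

**Conventions.** Spaces are compactly generated, and *equivalence* means weak homotopy equivalence. Every space is $(-2)$-connected, and nonempty spaces are $(-1)$-connected. A map is $n$-connected if all its homotopy fibers are $(n-1)$-connected. We use the following standard facts.

- **(C1)** If $u$ is $(n-1)$-connected and $vu$ is $n$-connected, then $v$ is $n$-connected.
- **(C2)** Homotopy base change, homotopy cobase change and homotopy colimits preserve $n$-connected maps. This includes realization of semi-simplicial spaces [ERW, §2].
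- **(C3)** Given $A_1\to Z\leftarrow A_2$, form the homotopy pushout of $A_1\leftarrow A_1\times^h_ZA_2\to A_2$. Its homotopy fibers over $Z$ are the joins of those of $A_1$ and $A_2$. The join of a $p$-connected and a $q$-connected space is $(p+q+2)$-connected.
- **(C4)** An $n$-connected map of fibrations over a complex of dimension at most $j$ induces an $(n-j)$-connected map of section spaces. The same holds with values prescribed on a subcomplex.

# Part 1. Counting fixed points in families

## 2. The Nielsen number as a rank

Write $QY=\operatorname{colim}_q\Omega^q\Sigma^qY$ and $Q_+X=Q(X_+)$. Then $\pi_0Q_+X=\mathbb Z[\pi_0X]$. Let $\mathcal F_k$ be the category of the sets $\underline j=\{1,\dots,j\}$ for $0\le j\le k$ and all functions between them.

**Definition 2.1.** The space $Q_kX$ is the homotopy coend of $X^S\times Q_+S$ over $S\in\mathcal F_k$. Explicitly, it is the realization of the semi-simplicial bar construction
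$$[r]\longmapsto\coprod_{S_0\leftarrow\cdots\leftarrow S_r}X^{S_0}\times Q_+S_r .$$
Pushing forward along $S_r\to S_0\to X$ defines a natural map $Q_kX\to Q_+X$.

The functor $Q_k$ preserves equivalences. A point of $Q_kX$ can be thought of as a sum of at most $k$ points of $X$ with coefficients in $QS^0$. For instance, $Q_0X\simeq *$ and $Q_1X\simeq X_+\wedge QS^0$.

To make this precise, let $X$ be a set and let $A(X)$ be the singular complex of $Q_+X$. A simplex of $A(X)$ is represented by a map into a wedge of spheres indexed by $X$. Its **support** is the finite set of indices whose spheres it meets away from the basepoint. Let $A_k(X)\subset A(X)$ consist of the simplices whose support has at most $k$ elements. For a simplicial set $X$, apply these constructions degreewise and take the diagonal.

**Lemma 2.2.** *For a simplicial set $X$, the map $Q_k|X|\to Q_+|X|$ is naturally equivalent to the inclusion $A_k(X)\subset A(X)$.*

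*Proof.* Both $Q_k$ and $Q_+$ commute with geometric realization up to equivalence. For $Q_k$ this holds because finite powers do. For $Q_+$ it holds because $\Omega^\infty$ preserves realizations of connective spectra [Lu, Prop. 1.4.3.9]. So we may assume that $X$ is a set.

Then $Q_kX$ is the homotopy colimit of $Q_+S$ over the category of maps $S\to X$ with $|S|\le k$. The poset of subsets $T\subset X$ with $|T|\le k$ is homotopy cofinal, since taking the image is left adjoint to its inclusion. For each simplex of $A_k(X)$, the poset of those $T$ containing its support has a least element. Hence $\operatorname{hocolim}_TA(T)\to A_k(X)$ is an equivalence. ∎

For $\alpha\in\pi_0X$, write $X_\alpha$ for the corresponding component. Write $(QS^0)_n$ for the component of degree $n$.

**Proposition 2.3.** *Let $\xi=\sum n_\alpha\alpha\in\pi_0Q_+X$ have exactly $N$ nonzero coefficients. Let $Q_+^\xi X$ be this component, and let $Q_k^\xi X$ be its preimage in $Q_kX$.*

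*(a) The space $Q^\xi_kX$ is empty for $k<N$, and $Q_N^\xi X\simeq\prod_{n_\alpha\ne0}\big(X_\alpha\times (QS^0)_{n_\alpha}\big)$.*

*(b) The map $Q_k^\xi X\to Q_+^\xi X$ is $m$-connected if $k\ge N+2m$. It is also $m$-connected if $k\ge|\pi_0X|+m$.*

In particular, $N$ is the least $k$ for which $\xi$ comes from $Q_kX$. The proof uses the following estimate.

**Lemma 2.4.** *Let $X$ be a simplicial set and $C=X_{\alpha_1}\times\dots\times X_{\alpha_k}$. Let $c$ be the number of distinct $\alpha_i$. If $\Delta\subset C$ consists of the tuples with a repeated entry, then $\Delta\to C$ is $(k-c-1)$-connected.*

*Proof.* We use induction on $k$. There is nothing to prove for $k\le1$. Write $C=C'\times X_{\alpha_k}$, and let $\Delta'\subset C'$ be the corresponding subcomplex. If $\alpha_k$ differs from all the other $\alpha_i$, then $\Delta=\Delta'\times X_{\alpha_k}$ and $k-c$ is unchanged, so we are done.

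Otherwise $\Delta'\to C'$ is $(k-c-2)$-connected by induction. Put $V_0=\Delta'\times X_{\alpha_k}$. For each $i<k$ with $\alpha_i=\alpha_k$, put $G_i=\{x_k=x_i\}$. Then $\Delta$ is the union of $V_0$ and the $G_i$. Moreover, $(G_i,G_i\cap V_0)\cong(C',\Delta')$, and $G_i\cap G_j\subset V_0$ for $i\ne j$.

Choose one such $i$ and set $V_1=V_0\cup G_i$. The inclusion $V_1\to\Delta$ is a composite of cobase changes of $\Delta'\to C'$, so it is $(k-c-2)$-connected.

Since $V_0$ is pulled back from $\Delta'$, the intersection $G_i\cap V_0$ is the homotopy pullback of $G_i\to C\leftarrow V_0$. By (C3), a homotopy fiber of $V_1\to C$ is the join of a $(k-c-3)$-connected space with the nonempty space $\Omega X_{\alpha_k}$. So $V_1\to C$ is $(k-c-1)$-connected. Now apply (C1). ∎

*Proof of Proposition 2.3.* We use the model of Lemma 2.2. Let $\Delta\subset X^k$ consist of the tuples with a repetition, and put
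$$P=\big(\Delta\times A(\underline k)\big)\cup\big(X^k\times A_{k-1}(\underline k)\big)\ \subset\ X^k\times A(\underline k).$$
The natural map $X^k\times A(\underline k)\to A_k(X)$ takes $P$ into $A_{k-1}(X)$. The symmetric group $\Sigma_k$ acts freely on the simplices outside $P$. Their orbits correspond bijectively to the simplices of $A_k(X)$ outside $A_{k-1}(X)$. Hence $A_{k-1}(X)\to A_k(X)$ is a homotopy cobase change of
$$P_{h\Sigma_k}\to\big(X^k\times A(\underline k)\big)_{h\Sigma_k}. \tag{3}$$

A component of $X^k\times A(\underline k)$ lying over $\xi$ is given by components $\alpha_1,\dots,\alpha_k$ and integers $l_1,\dots,l_k$ with $\sum l_i\alpha_i=\xi$. There are none for $k<N$. For $k=N$ they miss $P$, and $\Sigma_N$ permutes them freely and transitively. This proves (a).

For (b), fix such a component. Let $c$ be the number of distinct $\alpha_i$, and let $z$ be the number of indices with $l_i=0$. The inclusion $A_{k-1}(\underline k)\subset A(\underline k)$ is equivalent to that of the fat wedge in $(QS^0)^k$. By (C3), its homotopy fiber over $(a_1,\dots,a_k)$ is the join of the spaces of paths from $a_i$ to the basepoint. Exactly $z$ of these are nonempty, so the join is $(z-2)$-connected. By Lemma 2.4 and (C3), the inclusion of $P$ is therefore $(z+k-c-1)$-connected over our component.

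Each of the $N$ components with $n_\alpha\ne0$ occurs among the $\alpha_i$. Suppose $c_1$ other components occur exactly once and $c_2$ other components occur more than once. Then
$$c=N+c_1+c_2,\qquad z\ge c_1,\qquad k\ge N+2c_2.$$
It follows that
$$z+k-c\ \ge\ k-N-c_2\ \ge\ (k-N)/2.$$
Also $z+k-c\ge k-|\pi_0X|$. So (3) is $m$-connected over $\xi$ whenever $k>N+2m$ or $k>|\pi_0X|+m$. Since $A(X)$ is the union of the $A_k(X)$, part (b) follows. ∎

## 3. The rank of the fiberwise Reidemeister trace

Choose a fiberwise smooth embedding $E\subset B\times\mathbb R^n$, and give the fibers the induced metrics. Choose $\delta>0$ so that $2\delta$ is less than the injectivity radius and the normal injectivity radius of every fiber. If $\operatorname{dist}(x,y)<\delta$, let $\log_xy$ be the tangent vector at $x$ of length less than $\delta$ whose exponential is $y$. Let $\gamma_{y,x}$ be the short geodesic from $y$ to $x$, parametrized by $[0,1]$.

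Let $\mathcal M\to B$ be the bundle with fiber $\operatorname{Map}(E_b,E_b)$. Let $\mathcal M_k\subset\mathcal M$ be the subbundle of maps with at most $k$ fixed points. A fiberwise map is a section of $\mathcal M$. For $g\colon E_b\to E_b$, the **twisted loop space** is
$$\Lambda^g=\{(x,\gamma)\mid \gamma\text{ is a path in }E_b\text{ from }g(x)\text{ to }x\}.$$
Here we use Moore paths of positive length. These spaces form a bundle $\Lambda\to\mathcal M$. Applying the functors of §2 to its fibers gives bundles $Q_k\Lambda\to Q_+\Lambda$ over $\mathcal M$.

For $s>0$, put $c_s(v)=v/(s-|v|)$ if $|v|<s$, and $c_s(v)=\infty$ otherwise. For $0<\varepsilon<\delta$, define $R_\varepsilon(g)\colon S^n\to S^n\wedge\Lambda^g_+$ by
$$x+\nu\longmapsto\big(c_\delta(\nu)+c_\varepsilon(-\log_xg(x))\big)\wedge\big(x,\gamma_{g(x),x}\big). \tag{4}$$
In this formula $x\in E_b$ satisfies $\operatorname{dist}(x,g(x))<\varepsilon$, and $\nu$ is a normal vector at $x$ with $|\nu|<\delta$. All other points go to the basepoint.

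This defines a section $R$ of $Q_+\Lambda\to\mathcal M$, independent of $\varepsilon$ up to homotopy. Its pullback along $f\colon B\to\mathcal M$ is the **fiberwise Reidemeister trace** $R_B(f)$. Formula (4) is the usual Pontryagin–Thom formula [CJ, II.6], written in geodesic coordinates. It agrees with the bicategorical trace by [Ma, Cor. 7.7.11].

**Definition 3.1.** Let $\mathcal P_k\to\mathcal M$ be the homotopy pullback of $Q_k\Lambda\to Q_+\Lambda$ along $R$. The **rank** $\operatorname{rk}R_B(f)$ is the least $k$ such that $f\colon B\to\mathcal M$ lifts to $\mathcal P_k$. Equivalently, it is the least $k$ such that $R_B(f)$ lifts, up to vertical homotopy, to a section of the bundle with fibers $Q_k\Lambda^{f_b}$.

The following comparison theorem is proved in Part 2.

**Theorem 3.2.** *For every $k\ge0$ there is a $(d-3)$-connected map $\mathcal M_k\to\mathcal P_k$ in the homotopy category of spaces over $\mathcal M$.*

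*Proof of Theorem 1.1.* Both $\mathcal M_k$ and $\mathcal M$ are fibrations over $B$. So $\mu_B(f)\le k$ if and only if $f\colon B\to\mathcal M$ lifts up to homotopy to $\mathcal M_k$. By Theorem 3.2, such a lift gives a lift to $\mathcal P_k$. Conversely, if $m\le d-3$, then any map $B\to\mathcal P_k$ lifts up to homotopy along a $(d-3)$-connected map. ∎

*Proof of the inequalities in Theorem 1.2.* The lower bound holds on each fiber. The fiber of $\mathcal P_k$ over $f_b$ is the homotopy fiber of $Q_k\Lambda^{f_b}\to Q_+\Lambda^{f_b}$ over $R(f_b)$. By Proposition 2.3(b), it is $(m-1)$-connected for $k=N+2m$. So $f$ lifts to $\mathcal P_k$, and Theorem 1.1 applies. If $M$ is simply connected, then $\Lambda^{f_b}$ is connected, and we may take $k=m+1$. ∎

The lower bound is attained by constant families, by (1). The upper bound is attained in Example 4.4.

Theorem 1.1 also gives the rank a geometric meaning outside the range $d\ge m+3$.

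**Corollary 3.3.** *(a) Let $c\colon S^q\to S^q$ be constant, where $q\ge1$ and $d+q\ge m+3$. Then $\operatorname{rk}R_B(f)=\mu_B(f\times c)$.*

*(b) Let $h\colon E\to E'$ be a fiber homotopy equivalence between bundles as above, with fibers of dimension at least $m+3$. If $hf$ and $f'h$ are fiberwise homotopic, then $\mu_B(f)=\mu_B(f')$.*

*Proof.* For (a), we have $\Lambda^{f\times c}\simeq\Lambda^f\times\Lambda^c$, and the map (4) for a product is homotopic to the smash product of the maps for the factors. The space $\Lambda^c$ is contractible and $R(c)$ has degree one. So $f$ and $f\times c$ have the same trace. For (b), the traces correspond under $\Lambda^f\simeq\Lambda^{f'}$, because a bicategorical trace is invariant under equivalences [Po]. In both cases we apply Theorem 1.1. ∎

Theorem 3.2 has content even when $B$ is a point. Let $f\colon M\to M$, write $R(f)=\sum n_\alpha\alpha$, and put
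$$G_f=\bigoplus_{n_\alpha\ne0}H_1(\Lambda^f_\alpha;\mathbb Z)/n_\alpha\ \oplus\ \bigoplus_{n_\alpha=0}\big(H_1(\Lambda^f_\alpha;\mathbb Z)\oplus\mathbb Z/2\big).$$

**Corollary 3.4.** *Let $d\ge4$, and consider the space of maps homotopic to $f$ with exactly $N(f)$ fixed points. Its path components correspond bijectively to the orbits of an action of $\pi_1(\operatorname{Map}(M,M),f)$ on the set $G_f$. Any two of its elements are homotopic through maps with at most $N(f)+2$ fixed points.*

*Proof.* Put $N=N(f)$. The components are the orbits of $\pi_1(\mathcal M,f)$ on $\pi_0$ of the homotopy fiber of $\mathcal M_N\to\mathcal M$. By Theorem 3.2 and Proposition 2.3(a), this $\pi_0$ is the cokernel of
$$\prod_{n_\alpha\ne0}\big(\pi_1\Lambda^f_\alpha\times\mathbb Z/2\big)\longrightarrow\pi_1Q_+\Lambda^f=\bigoplus_\alpha\big(H_1(\Lambda^f_\alpha;\mathbb Z)\oplus\mathbb Z/2\big).$$
On the factor $\alpha$, this map hits $\mathbb Z/2$ and sends a loop to $n_\alpha$ times its homology class modulo $\mathbb Z/2$. So the cokernel is $G_f$.

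Both $\mathcal M_{N+2}\to\mathcal P_{N+2}$ and $\mathcal P_{N+2}\to\mathcal M$ are $1$-connected over the component of $f$. This proves the last claim. ∎

For example, this space is path connected if $M$ is $2$-connected and the Lefschetz number of $f$ is nonzero, since then $G_f=0$. It has infinitely many components if $M$ is hyperbolic and $f=\mathrm{id}$, since then $G_f$ is infinite and the acting group is trivial.

## 4. Lower bounds

In this section cohomology has rational coefficients. Suppose that $g\colon E\to E$ has finitely many fixed points in each fiber, and let $q\colon F\to B$ be its fixed set. Constant paths give a map $F\to\Lambda^g$.

The sheaf of algebras $\mathcal A=q_*\mathbb Q$ has stalk $\mathbb Q^{\operatorname{Fix}(g_b)}$ at $b$. Since $q$ is proper with finite fibers, its higher direct images vanish. So each $u\in H^*(\Lambda^g)$ restricts to a class $u|_F\in H^*(F)=H^*(B;\mathcal A)$. The next lemma is a sheaf-theoretic form of the localization of Dold's transfer [Do].

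**Lemma 4.1.** *There is a map of sheaves $t\colon\mathcal A\to\mathbb Q$, given on stalks by $t_b(\phi)=\sum_x\operatorname{ind}(g_b,x)\,\phi(x)$, such that $\tau(u)=t_*(u|_F)$.*

*Proof.* Let $p\colon E\to B$ be the projection, and let $o$ be the orientation sheaf of the fibers. Pulling back the Thom class of the fiberwise diagonal gives a class $e\in H^d_F(E;o)$. By (4), $\tau(u)$ is the integral of $e\cup u|_F$ along the fibers.

The class $e$ is a morphism $\mathbb Q_F\to o[d]$ in the derived category of sheaves on $E$. So this operation is induced by the composite
$$\mathcal A=Rp_*\mathbb Q_F\longrightarrow Rp_*o[d]\longrightarrow\mathbb Q .$$
Both ends are sheaves in degree zero, so the composite is a map of sheaves. By proper base change its stalk at $b$ can be computed in $E_b$. There $e$ is the sum of the local fixed point indices. ∎

*Proof of Theorem 1.3.* Suppose that $\operatorname{rk}R_B(f)\le k$. By Corollary 3.3(a), $f\times c$ is fiberwise homotopic to a map $g$ with at most $k$ fixed points in each fiber. This replacement does not change $\tau$. Consider the map of sheaves
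$$\mathcal A^{\otimes(2k+2)}\to\mathbb Q,\qquad \phi_0\otimes\dots\otimes\phi_k\otimes\psi_0\otimes\dots\otimes\psi_k\mapsto\det\big(t(\phi_i\psi_j)\big).$$
It vanishes, because the stalks of $\mathcal A$ have dimension at most $k$. By Lemma 4.1, it takes the product of the classes $u_i|_F$ and $v_j|_F$ in $H^*(B;\mathcal A^{\otimes(2k+2)})$ to $\det(\tau(u_iv_j))$. No signs arise, since the degrees are even. ∎

**Example 4.2.** Let $B=(\mathbb{CP}^{2n})^{n+1}$, with tautological line bundles $L_0,\dots,L_n$ and Chern classes $x_0,\dots,x_n$. Let $E=\mathbb P(L_0\oplus\dots\oplus L_n)$. The identity of $E$ is fiberwise homotopic to the map induced by $\operatorname{diag}(1,2,\dots,2^n)$. The fixed set of this map consists of the $n+1$ sections $\mathbb P(L_l)$, each of index $1$.

If $x$ is the Chern class of the tautological line bundle on $E$, then Lemma 4.1 gives $\tau(x^j)=\sum_lx_l^j$. Therefore
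$$\det\big(\tau(x^{i+j})\big)_{0\le i,j\le n}=\prod_{i<j}(x_i-x_j)^2\ne0 .$$
So $\mu_B(\mathrm{id})=n+1$, although the Nielsen number of each fiber is $1$.

**Example 4.3.** For the identity of an oriented bundle, the restriction of $\tau$ to $H^*(E)$ is the Becker–Gottlieb transfer. It takes a vertical characteristic class $u$ to the Miller–Morita–Mumford class $\kappa_{eu}$, where $e$ is the Euler class. Exponentiating a small fiberwise vector field gives a deformation of the identity whose fixed points are its zeros. So if some fiberwise vector field has at most $k$ zeros in each fiber, then every $(k+1)\times(k+1)$ determinant $\det(\kappa_{eu_iv_j})$ vanishes.

The next example completes the proof of Theorem 1.2.

**Example 4.4.** Let $B=(S^1)^m$ and $K_0=S^1\times S^2$. Let $K=K_0\vee C$, where $C$ is a $2$-sphere attached at $x_0$. Choose $N+2m$ disjoint round discs in $C\setminus\{x_0\}=\mathbb R^2$. We label each disc by a sign and by a loop in $K_0$ at $x_0$ depending on $b\in B$. Let $\omega_j$ be a loop of degree $j$ in $S^1$, and let $\sigma\colon S^1\to\Omega S^2$ represent a generator of $\pi_1$.

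- For each $1\le j\le m$ use two discs, labeled $(+,(\omega_j,\sigma(b_j)))$ and $(-,(\omega_j,\mathrm{const}))$.
- For each $m<j\le m+N$ use one disc, labeled $(+,(\omega_j,\mathrm{const}))$.

Define $\phi_b\colon K\to K$ as follows. On $K_0$ it is a small rotation $\theta$ of the circle factor. On $C$ outside the discs it is constant at $\theta(x_0)$. On an outer annulus of each disc it follows, along the radial coordinate, the short path from $\theta(x_0)$ to $x_0$ and then the labeling loop. It expands the remaining inner disc radially about its center onto all of $C$, composed with a reflection through that center if the sign is negative. The fixed points of $\phi_b$ are exactly the centers, and their indices are the given signs.

For $d\ge7$, let $M$ be the double of a smooth regular neighborhood of $K$ in $\mathbb R^d$. There are an inclusion $i\colon K\to M$ and a retraction $r\colon M\to K$, both isomorphisms on $\pi_1$. Put $f_b=i\phi_br$. By commutativity of the index, $f_b$ has the same fixed points and indices as $\phi_b$.

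Let $\pi\colon M\to K_0$ be $r$ followed by the collapse of $C$. Retracting the labeling paths and undoing $\theta$ gives a homotopy $\pi f_b\simeq\pi$, continuous in $b$. It induces a map from $\Lambda^f$ to the free loop space of $K_0$. Up to homotopy, this map sends each section of fixed points to its family of labeling loops. It identifies $\pi_0\Lambda^{f_b}$ with $\pi_1K_0=\mathbb Z$. Thus the class $j$ has index $1$ for $m<j\le m+N$ and index $0$ otherwise, so $N(f_b)=N$.

Let $1_j\in H^0(\Lambda^f)$ be the indicator function of the class $j$. Let $u\in H^1(\Lambda^f)$ be pulled back from the transgression of the generator of $H^2(S^2)$ to the free loop space. For $1\le j\le m$, Lemma 4.1 gives $\tau(1_ju)=\pm\beta_j$, where $\beta_j\in H^1(B)$ is the generator from the $j$th circle.

Now let $g$ be fiberwise homotopic to $f$, with finitely many fixed points in each fiber. For $1\le j\le m$, let $B_j$ be the set of $b$ for which every fixed point of $g_b$ in class $j$ has index zero. A fixed point of nonzero index forces a nearby one of nonzero index in all nearby fibers, so $B_j$ is closed.

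Over $B_j$, the map $t$ vanishes on the summand $1_j\mathcal A$. So $\beta_j$ vanishes on $B_j$, and hence on a neighborhood of it. Since $\beta_1\cdots\beta_m\ne0$, some $b$ lies in none of the $B_j$. At this $b$, each of the classes $1,\dots,m$ has total index zero and contains a point of nonzero index. Each therefore contains at least two points. The $N$ essential classes are also nonempty. Thus $\#\operatorname{Fix}(g_b)\ge N+2m$, and $\mu_B(f)=N+2m$.

# Part 2. Spaces of maps with few fixed points

We now prove Theorem 3.2. The construction of the map works in every dimension. Its connectivity is vacuous for $d<3$, so we assume $d\ge3$ in all connectivity estimates.

## 5. Background

An augmented semi-simplicial space $W_\bullet\to W_{-1}$ is a **topological flag complex** if two conditions hold. First, the vertex maps identify $W_r$ with an open subspace of the $(r+1)$-fold fiber product of $W_0$ over $W_{-1}$. Second, $(v_0,\dots,v_r)\in W_r$ exactly when $(v_i,v_j)\in W_1$ for all $i<j$.

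**Theorem 5.1** ([GRW, Theorem 6.2]). *For a topological flag complex, $|W_\bullet|\to W_{-1}$ is an equivalence provided that:*

1. *maps from discs to $W_{-1}$ have local lifts through any prescribed point of $W_0$;*
2. *$W_0\to W_{-1}$ is surjective; and*
3. *for any vertices $v_1,\dots,v_l$ in one fiber there is a vertex $v$ in that fiber with all $(v_i,v)\in W_1$.*

The other two tools are those of [KW]. Write $O_s(x)$ for the open ball of radius $s$ about $x$ in a fiber $M$, and $T_x$ for the tangent space. Let $Y$ be either $M$ or $O_\delta(x)$, and let $y\in Y$. Put
$$\Theta=S^{T_x}\wedge\{\text{paths in }Y\text{ from }y\text{ to }x\}_+ .$$
For a path $\omega$ in $Y$ from $y$ to $z$, possibly of length zero, define
$$\kappa(\omega)=c_\varepsilon(-\log_xz)\wedge(\omega*\gamma_{z,x})\in\Theta .$$
This is the basepoint if $z\notin O_\varepsilon(x)$. Let $\Phi$ be the space of paths $[0,1]\to Y$ that start at $y$ and end outside $\overline{O}_\varepsilon(x)$.

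**Lemma 5.2.** *The assignment $\omega\mapsto\big(t\mapsto\kappa(\omega|_{[0,t]})\big)$ is a $(2d-3)$-connected map from $\Phi$ to the space of paths in $Q\Theta$ from $\kappa(\mathrm{const}_y)$ to the basepoint.*

*Proof.* By general position, $\Phi$ is $(d-2)$-connected. Its unreduced suspension is the homotopy cofiber of its inclusion into the contractible space of all paths starting at $y$. Geodesics trivialize the endpoint fibration over $O_\delta(x)$ up to fiber homotopy. So by excision, $\kappa$ identifies this cofiber with $\Theta$.

Under this identification, our map sends $\omega$ to the meridian of the suspension through $\omega$. It is $(2d-3)$-connected by the Blakers–Massey and Freudenthal theorems, as in [KW, §3]. ∎

Now let $L\to M$ be a bundle, and let $K\subset M$ be a compact submanifold of codimension zero. Let $\Gamma_K(L)$ be the space of sections of the bundle $x\mapsto Q(S^{T_x}\wedge (L_x)_+)$ that take the basepoint value outside the interior of $K$. Such a section is represented by maps $\sigma_x\colon S^q\to S^q\wedge S^{T_x}\wedge(L_x)_+$. The formula
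$$(s,\,x+\nu)\longmapsto c_\delta(\nu)\wedge\sigma_x(s)$$
defines a Pontryagin–Thom map $\Gamma_K(L)\to Q_+(L|_K)$, natural in $L$ and $K$.

**Lemma 5.3** (Poincaré duality; compare [KW, §4]). *This map is an equivalence.*

*Proof.* The formula defines a map of spectra. For a disc it is the usual equivalence $\Omega^d\Sigma^\infty(S^d\wedge (L_x)_+)\simeq\Sigma^\infty(L_x)_+$. Both sides satisfy excision, so the general case follows by induction over a handle decomposition. ∎

## 6. Systems of balls

Fix $k$. A **ball system** $D$ in $E_b$ is a collection of disjoint closed geodesic balls, of positive radii less than $\delta$, indexed by an object $S$ of $\mathcal F_k$. We also write $D$ for their union. Ball systems are topologized by their centers and radii.

A **flag** $D_\bullet=(D_0,\dots,D_r)$ is a sequence of ball systems in one fiber with $D_{i+1}\subset\operatorname{int}D_i$. It determines a chain $S_0\leftarrow\cdots\leftarrow S_r$ in $\mathcal F_k$.

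We say that $g$ is **small** on $D$ if $\operatorname{dist}(x,g(x))<\delta$ for all $x\in D$. Define three semi-simplicial spaces over $\mathcal M$, whose face maps omit one ball system.

- $W_r$ consists of the pairs $(g,D_\bullet)$ such that $g$ is small on $D_0$ and $\operatorname{Fix}(g)\subset\operatorname{int}D_r$.
- $W^k_r\subset W_r$ is the subspace where $g\in\mathcal M_k$.
- $X_r$ consists of the triples $(g,\varepsilon,D_\bullet)$ such that $(g,D_\bullet)\in W_r$, $0<\varepsilon<\delta$, and $\operatorname{dist}(x,g(x))>\varepsilon$ for all $x\notin\operatorname{int}D_r$.

**Proposition 6.1.** *The maps $\mathcal M_k\leftarrow|W^k_\bullet|\to|W_\bullet|\leftarrow|X_\bullet|$ are equivalences over $\mathcal M$.*

*Proof.* The augmented space $W^k_\bullet\to\mathcal M_k$ is a topological flag complex. The conditions defining a vertex are open, which gives hypothesis 1 of Theorem 5.1. Sufficiently small balls centered at the fixed points give hypotheses 2 and 3. If there are no fixed points, we use the empty system. So the first map is an equivalence.

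For the second map we use the Alexander trick on each ball of $D_r$. Identify the ball with the unit disc by the exponential map at its center, and trivialize its tangent bundle by radial parallel transport. On this ball, $g$ is described by the vector-valued function $v(x)=\log_xg(x)$. It satisfies $|v|<\delta$ and has no zeros on the boundary. For $0\le t\le1$ put
$$v_t(x)=\begin{cases}t\,v(x/t)&|x|<t,\\ |x|\,v(x/|x|)&|x|\ge t,\end{cases}\qquad v_0(0)=0.$$
Doing this on every ball of $D_r$, and leaving $g$ unchanged elsewhere, gives a continuous deformation of $W_r$ that is the identity at $t=1$.

For $t>0$ the deformation preserves the number of fixed points. At $t=0$ the fixed points are the centers, of which there are at most $k$. So it preserves $W_r^k$ and carries $W_r$ into $W_r^k$. Hence $W^k_r\to W_r$ is a homotopy equivalence.

Finally, $X_r\to W_r$ is a trivial bundle of open intervals. ∎

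## 7. Local traces

In this section we fix a fiber $M$, a number $0<\varepsilon<\delta$, and ball systems $D$ and $D'$ with $D=D'$ or $D\subset\operatorname{int}D'$. Let $\mathcal G$ be the space of self-maps of $M$ that are small on $D'$. Let $\mathcal X\subset\mathcal G$ consist of those that move every point outside $\operatorname{int}D$ by more than $\varepsilon$.

A map $g\in\mathcal G$ determines
$$\lambda_g\colon D'\to\Lambda^g,\qquad \lambda_g(x)=(x,\gamma_{g(x),x}).$$
If $g\in\mathcal X$, then formula (4) involves only points $x\in D$. Replacing its last coordinate by $x$ defines the **local trace** $a(g)\in Q_+D$. By construction,
$$R_\varepsilon(g)=(\lambda_g)_*\,a(g). \tag{5}$$
This is the additivity of the trace over the balls of $D$. The next proposition is its converse.

Let $\mathcal Z$ be the space of triples $(g,a,\eta)$, where $g\in\mathcal G$, $a\in Q_+D$, and $\eta$ is a path in $Q_+\Lambda^g$ from $R_\varepsilon(g)$ to $(\lambda_g)_*a$.

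**Proposition 7.1.** *The map $\mathcal X\to\mathcal Z$ given by $g\mapsto(g,a(g),\mathrm{const})$ is $(d-3)$-connected.*

*Proof.* We compare homotopy fibers over a point $g\in\mathcal G$. The homotopy fiber $\mathcal H$ of $\mathcal X\to\mathcal G$ is the space of continuous families of paths $\omega_x$ in $M$, for $x\in M$, such that:

- $\omega_x$ starts at $g(x)$;
- $\omega_x$ lies in $O_\delta(x)$ if $x\in D'$; and
- $\omega_x$ ends outside $\overline O_\varepsilon(x)$ if $x\notin\operatorname{int}D$.

*Step 1: stabilization.* Let $\Theta_x$ be the space $\Theta$ of §5 for $Y=M$ and $y=g(x)$. For $x\in D'$, let $\Theta'_x\subset\Theta_x$ be the corresponding space for $Y=O_\delta(x)$. Put $e(x)=\kappa(\mathrm{const}_{g(x)})$. Let $\mathcal H'$ be the space of continuous families of paths $\eta_x$ in $Q\Theta_x$ such that:

- $\eta_x$ starts at $e(x)$;
- $\eta_x$ lies in $Q\Theta'_x$ if $x\in D'$; and
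- $\eta_x$ ends at the basepoint if $x\notin\operatorname{int}D$.

The formula $\eta_x(t)=\kappa(\omega_x|_{[0,t]})$ defines a map $\mathcal H\to\mathcal H'$. We claim that it is $(d-3)$-connected.

Over $\operatorname{int}D$ the endpoints are unconstrained, so the path spaces there are contractible. Restricting to $M\setminus\operatorname{int}D$ therefore changes neither space up to equivalence. Restrict further to $D'\setminus\operatorname{int}D$. This gives a map of fibrations. The bases are section spaces over $D'\setminus\operatorname{int}D$. The fibers are section spaces over $M\setminus\operatorname{int}D'$ with prescribed boundary values.

Apply Lemma 5.2 with $Y=O_\delta(x)$ for the bases and with $Y=M$ for the fibers. By (C4), both comparison maps have connectivity $(2d-3)-d=d-3$. This proves the claim.

*Step 2: removing the condition on $D'$.* Let $\Gamma$ be the space of sections of $x\mapsto Q\Theta_x$. Let $\Gamma'\subset\Gamma$ consist of the sections lying in $Q\Theta'_x$ over $D'$. Let $\Gamma''\subset\Gamma'$ consist of those that take the basepoint value outside $\operatorname{int}D$. By definition, $\mathcal H'$ is the homotopy fiber of $\Gamma''\to\Gamma'$ over $e$.

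The map $\Gamma'\to\Gamma$ is a homotopy base change of the corresponding map of section spaces over $D'$. Since $D'$ is a disjoint union of discs, the latter is equivalent to a finite product of maps $Q\Theta'_x\to Q\Theta_x$. These are maps between $(d-1)$-connected spaces, so $\Gamma'\to\Gamma$ is $(d-1)$-connected. Therefore
$$\mathcal H'\longrightarrow\operatorname{hofib}_e(\Gamma''\to\Gamma)$$
is $(d-2)$-connected.

*Step 3: duality.* Let $\Lambda^g_D\subset\Lambda^g$ consist of the pairs $(x,\gamma)$ with $x\in D$ and $\gamma$ contained in $O_\delta(x)$. By Lemma 5.3, the Pontryagin–Thom maps identify $\Gamma''\to\Gamma$ with $Q_+\Lambda^g_D\to Q_+\Lambda^g$. They take $e$ to $R_\varepsilon(g)$. Together the three steps give a $(d-3)$-connected map
$$\mathcal H\longrightarrow\operatorname{hofib}_{R_\varepsilon(g)}\big(Q_+\Lambda_D^g\to Q_+\Lambda^g\big). \tag{6}$$

*Step 4: identification of the map.* The map $\lambda_g\colon D\to\Lambda^g_D$ is an equivalence for every $g\in\mathcal G$. So we may replace $Q_+D$ by $Q_+\Lambda^g_D$ in the definition of $\mathcal Z$. The fiber of the fibration $\mathcal Z\to\mathcal G$ is then the target of (6).

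A point $\omega\in\mathcal H$ is a path $g_t(x)=\omega_x(t)$ in $\mathcal G$. Fiber transport from $\Lambda^{g_t}$ back to $\Lambda^g$ is given by
$$(x,\gamma)\mapsto(x,\ \omega_x|_{[0,t]}*\gamma).$$
It takes $\Lambda^{g_t}_D$ into $\Lambda^g_D$. It also takes $R_\varepsilon(g_t)$ to the Pontryagin–Thom image of the section $x\mapsto\kappa(\omega_x|_{[0,t]})$. Hence (6) is the map induced by $\mathcal X\to\mathcal Z$ on homotopy fibers over $g$. ∎

## 8. Proof of the comparison theorem

By Proposition 6.1, it suffices to construct a $(d-3)$-connected map $|X_\bullet|\to\mathcal P_k$ in the homotopy category of spaces over $\mathcal M$. We do this with a chain of semi-simplicial maps.

Let $Z_r$ be the space of tuples $(g,\varepsilon,D_\bullet,\lambda,a)$ where:

- $g\in\mathcal M$ and $0<\varepsilon<\delta$;
- $D_\bullet=(D_0,\dots,D_r)$ is any flag in the same fiber as $g$;
- $\lambda\colon D_0\to\Lambda^g$ is any map; and
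- $a\in Q_+D_r$.

A face map omits one ball system, restricting $\lambda$ or pushing $a$ forward when necessary. Let $Z^s_r\subset Z_r$ be the subspace where $\lambda$ is a section of $\Lambda^g\to E_b$. Let $Z^c_r\subset Z_r$ be the subspace where $\lambda$ is constant on each ball. Since balls are contractible, $Z^c_r\to Z_r$ is an equivalence.

Let $Y_\bullet$ be the fiberwise bar construction of Definition 2.1, multiplied by $(0,\delta)$. Thus $|Y_\bullet|=Q_k\Lambda\times(0,\delta)$. Collapsing each ball to its index defines a semi-simplicial map $Z^c_\bullet\to Y_\bullet$.

All these spaces map compatibly to $Q_+\Lambda\times(0,\delta)$, by $(\lambda_*a,\varepsilon)$. We use a hat to denote homotopy pullback along the section $(g,\varepsilon)\mapsto(R_\varepsilon(g),\varepsilon)$. Concretely, we add to each tuple a path in $Q_+\Lambda^g$ from $R_\varepsilon(g)$ to $\lambda_*a$. Realization commutes with this pullback, so $|\widehat Y_\bullet|\simeq\mathcal P_k$ over $\mathcal M$.

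By (5), taking $\lambda=\lambda_g$, $a=a(g)$ and the constant path defines a map $X_r\to\widehat Z^s_r$. It commutes with the face maps. We obtain semi-simplicial maps over $\mathcal M$
$$X_\bullet\longrightarrow\widehat Z^s_\bullet\longrightarrow\widehat Z_\bullet\xleftarrow{\ \simeq\ }\widehat Z^c_\bullet\longrightarrow\widehat Y_\bullet . \tag{7}$$
The realization of (7) is the desired map. We estimate its connectivity one level at a time.

**Lemma 8.1.** *The map $X_r\to\widehat Z^s_r$ is $(d-3)$-connected.*

*Proof.* Both spaces project to the space of triples $(b,\varepsilon,D_\bullet)$. We first check that the projections are Serre fibrations, by pulling them back to a cube.

Over the cube, isotopy extension trivializes $E$ together with its subbundles $D_0\supset D_r$. The bundle $E\times_BE\to E$, with its subbundles of open $\delta$-balls and closed $\varepsilon$-balls and its diagonal section, is locally trivial. By homotopy invariance of bundles, it is pulled back from one fiber of $E$. Both of our spaces are described in terms of sections of this bundle and of its path bundles. Conditions involving only these subbundles are therefore constant over the cube. For $\widehat Z^s_r$, adding the path from $R_\varepsilon(g)$ to $\lambda_*a$ is a further fibration.

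It remains to compare fibers, using §7 with $D=D_r$ and $D'=D_0$. The fiber of $X_r$ is $\mathcal X$, and its map to the fiber of $\widehat Z^s_r$ factors through $\mathcal Z$. By Proposition 7.1, it is enough to show that $g\mapsto(g,\lambda_g)$ is an equivalence from $\mathcal G$ to the space of pairs $(g,\lambda)$ with $\lambda$ a section of $\Lambda^g$ over $D_0$.

This space of pairs is a model for the homotopy fiber of the restriction fibration
$$\operatorname{Map}(M,M)\to\operatorname{Map}(D_0,M)$$
over the inclusion. The space $\mathcal G$ is the preimage of the set of small maps $D_0\to M$. That set contracts to the inclusion along the geodesics defining $\lambda_g$. So the map is an equivalence. ∎

**Lemma 8.2.** *The composite from $\widehat Z^s_r$ to $\widehat Y_r$ in (7) is $(d-1)$-connected.*

*Proof.* By (C2) it is enough to prove this without hats. The map $Z^c_r\to Y_r$ extends to $Z_r$ by evaluating $\lambda$ at the centers of the balls. So the composite is represented by the restriction of this extension to $Z^s_r$.

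Both spaces fiber over $\mathcal M\times(0,\delta)$. We may therefore fix $g\colon M\to M$ and $\varepsilon$, as well as a chain $S_0\leftarrow\cdots\leftarrow S_r$. For $i\le r$, let $\mathcal N_i$ be the space of flags $(D_0,\dots,D_i)$ in $M$ inducing $S_0\leftarrow\cdots\leftarrow S_i$.

A section over a ball is determined up to contractible choice by its value at the center, and $Q_+D_r\simeq Q_+S_r$. So our map is equivalent to the projection
$$\mathcal N_r\times_{M^{S_0}}(\Lambda^g)^{S_0}\times Q_+S_r\longrightarrow(\Lambda^g)^{S_0}\times Q_+S_r .$$
This is a homotopy base change of the map $\mathcal N_r\to M^{S_0}$ that records the centers of $D_0$.

Once the earlier systems and the centers of $D_i$ are given, the allowed radii for $D_i$ form a nonempty open convex set. Forgetting those radii is therefore an equivalence. Thus $\mathcal N_0$ is equivalent to the ordered configuration space of $S_0$ in $M$. Its inclusion into $M^{S_0}$ is $(d-1)$-connected by general position.

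For $i>0$, the map $\mathcal N_i\to\mathcal N_{i-1}$ is likewise equivalent to a bundle whose fiber is a product of ordered configuration spaces of open $d$-balls. These are $(d-2)$-connected. Hence $\mathcal N_r\to M^{S_0}$ is a composite of $(d-1)$-connected maps. ∎

*Proof of Theorem 3.2.* By Lemmas 8.1 and 8.2, the composite (7) is $(d-3)$-connected in each degree. By (C2), so is its realization. Together with Proposition 6.1, this gives a $(d-3)$-connected map
$$\mathcal M_k\simeq|X_\bullet|\longrightarrow|\widehat Y_\bullet|\simeq\mathcal P_k$$
in the homotopy category of spaces over $\mathcal M$. ∎
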